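\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The maximum of a free wave]{Sharp Moser-Trudinger and Strichartz inequalities for the maximum of a free wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Moser-Trudinger inequalities at the critical exponent for the function $t\mapsto\|u(t)\|_{L^\infty}$, where $u$ is a finite energy solution of the linear Schr\"odinger or Klein-Gordon equation on $\R^2$. We compute the exact level at which compactness is lost and show that extremal functions exist. The same method gives the best constant and all extremal functions of the $L^p_tL^\infty_x$ Strichartz inequality for the wave equation, for every admissible $p$ and every dimension $n\geq2$.
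\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $f$ be a function on $\R^2$ with $\int_{\R^2}(|\nabla f|^2+|f|^2)dx\leq1$. Extending the theorem of Moser \cite{M} for bounded domains, Ruf \cite{R} proved
\begin{equation}\label{eq1.1}
\int_{\R^2}\left(e^{4\pi|f|^2}-1\right)dx\leq c.
\end{equation}
The number $4\pi$ cannot be increased. Inequality \eqref{eq1.1} takes the place of the false embedding of $H^1(\R^2)$ into $L^\infty(\R^2)$.

When $f$ evolves under a dispersive equation, its maximum is finite at almost every time, and one may ask how large it can be. We consider the Schr\"odinger equation and the real Klein-Gordon equation on $\R\times\R^2$, each with its conserved norm:
\begin{align}
iu_t+\Delta u&=0,&\|u\|^2&=\int_{\R^2}\left(|\nabla u|^2+|u|^2\right)dx;\label{eqS}\\
u_{tt}-\Delta u+u&=0,&\|u\|^2&=\int_{\R^2}\left(u_t^2+|\nabla u|^2+u^2\right)dx.\label{eqKG}
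\end{align}
We write
\begin{equation}\label{eq1.4}
M_u(t)=\|u(t,\cdot)\|_{L^\infty},\qquad
(\beta,\ell)=\begin{cases}(4\pi,\,e^{-\gamma})&\text{for \eqref{eqS}},\\(2\pi,\,2e^{-\gamma})&\text{for \eqref{eqKG}}.\end{cases}
\end{equation}
Here $\gamma$ is Euler's constant.

Bounds for $e^{aM_u^2}$ are the basic tool for equations with exponential nonlinearity (see \cite{CIMM,IMM1,IMMN}). They are obtained by combining Strichartz estimates in H\"older spaces with the logarithmic inequality of \cite{IMM2}. This shows that $e^{aM_u^2}$ is locally integrable, uniformly for $\|u\|\leq1$, as long as $a<\beta$. The logarithmic inequality is false with its limiting constant \cite{IMM2}, and as far as we know the case $a=\beta$ has remained open. If $M_u(t)$ is replaced by $|u(t,0)|$, the question becomes one about $H^{1/2}$ in one variable. There the critical inequality is known \cite{CM,IuMM}, and extremal functions are constructed in \cite{MM}. What is new here is that the point where $|u|$ is largest may move in an arbitrary way.

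Our first aim is to prove the critical inequality
\begin{equation}\label{eq1.5}
\sup_{\|u\|\leq1}\int_\R\left(e^{\beta M_u^2}-1-\beta M_u^2\right)dt<\infty
\end{equation}
together with an analogue of the Carleson-Chang theorem \cite{CC} (Theorem \ref{thm3.1}). The exponent $\beta$ is sharp, compactness is lost exactly at the level $2\pi\ell$, and the supremum is larger than this level and is attained. The factor $2$ in the value of $\ell$ for \eqref{eqKG} is gained by waves which concentrate along a light ray instead of at a fixed point.

Our second aim concerns the Strichartz inequality
\begin{equation}\label{eq1.6}
\|u\|_{L^p_tL^\infty_x}\leq C_{n,p}\left(\|u(0)\|_{\dot H^{\sigma}}^2+\|u_t(0)\|_{\dot H^{\sigma-1}}^2\right)^{\frac12},\qquad\sigma=\frac n2-\frac1p,
\end{equation}
for solutions of $u_{tt}=\Delta u$ on $\R\times\R^n$. It holds for $2<p<\infty$ if $n\geq3$ and for $4<p<\infty$ if $n=2$, and it fails at the endpoints (see \cite{FW,GLNY}). Best constants in Strichartz inequalities for the wave equation have been found in some isolated cases with even exponents (see \cite{BR,F} and the survey \cite{FO}). We know of no earlier result for \eqref{eq1.6}. In Theorem \ref{thm4.1} we show that the best constant is given by
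\begin{equation}\label{eq1.7}
C_{n,p}^2=\frac{(2\pi)^{\frac2p-n}\,\Gamma(\frac1p)}{2\,\Gamma(1-\frac1p)}\,\max_{\rho\geq0}\int_{\mathbb S^{n-1}}|1+\rho\omega_1|^{-\frac2p}d\omega
\end{equation}
and we find all extremal functions. Their peak moves along a straight line, at the speed of light if $n=2$ and strictly faster if $n\geq3$.

We do not determine the value of the supremum in \eqref{eq1.5}. We also obtain no best constant for the norms $L^p_tL^q_x$ with $q<\infty$, which are the subject of the conjectures in \cite{F}.

Throughout the paper we write
\begin{equation}\label{eq1.8}
\Phi(s)=e^s-1-s\qquad(s\geq0).
\end{equation}
This function is increasing and convex, and $\Phi(as)\leq a^2\Phi(s)$ for $0\leq a\leq1$. The letter $c$ denotes positive constants which may change from line to line.

Section \ref{sec2} treats functions of one variable which are dominated, in a dual sense, by a logarithmic kernel. In Section \ref{sec3} we check that $M_u$ is such a function and prove Theorem \ref{thm3.1}. Section \ref{sec4} is devoted to \eqref{eq1.6}, and Section \ref{sec5} to mixed norms.

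\section{Concentration compactness principle for logarithmic kernels}\label{sec2}

In this section $\ell$ is any positive number and $\kappa\geq0$ is an even measurable function on $\R$ such that
\begin{equation}\label{eq2.1}
\sup_{t\neq0}|t|\kappa(t)<\infty,\qquad\limsup_{t\to0}\left(\kappa(t)+\log|t|\right)\leq\log\ell.
\end{equation}
Then $\kappa\in L^r(\R)$ for $1<r<\infty$, and for some $c_1>0$,
\begin{equation}\label{eq2.2}
\kappa(t)\leq\log^+\frac1{|t|}+c_1.
\end{equation}

\begin{definition}\label{def2.1}
A measurable function $g:\R\to[0,\infty]$ is admissible if
\begin{equation}\label{eq2.3}
\left(\int_\R gw\,dt\right)^2\leq\iint\kappa(t-\tau)w(t)w(\tau)\,dt\,d\tau
\end{equation}
for every bounded function $w\geq0$ which vanishes outside a set of finite measure.
\end{definition}

By Young's inequality the right side of \eqref{eq2.3} is at most $\|\kappa\|_{L^{p/2}}\|w\|_{L^{p'}}^2$. Hence every admissible $g$ satisfies
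\begin{equation}\label{eq2.4}
\|g\|_{L^p}^2\leq\|\kappa\|_{L^{p/2}},\qquad2<p<\infty.
\end{equation}
Let $g^*$ be the decreasing rearrangement of $g$ on $(0,\infty)$. For $s\geq0$ we put
\begin{equation*}
h(s)=g^*(e^{-s}),\qquad D(s)=s+c_2-h(s)^2,\qquad c_2=c_1+2.
\end{equation*}
As in \cite{A,M}, the main point is that $D$ can be small only on a short set.

\begin{lemma}\label{lem2.1}
If $g$ is admissible, then $D\geq0$, and for every $B>0$ the set
\begin{equation}\label{eq2.5}
G_B=\{s\geq0:\ D(s)\leq B,\ s+c_2\geq8B\}
\end{equation}
has diameter at most $24B$.
\end{lemma}

\begin{proof}
For $s\geq0$ choose a set $E_s$ of measure $e^{-s}$ on which $g\geq h(s)$, and let $w_s=e^s\chi_{E_s}$. By \eqref{eq2.2},
\begin{equation*}
\kappa*w_s\leq c_1+e^s\int_{|\tau|\leq e^{-s}/2}\log\frac1{|\tau|}d\tau\leq s+c_2
\end{equation*}
everywhere. Taking $w=w_s$ in \eqref{eq2.3} we get $D(s)\geq0$.

Let $s_1<s_2$ belong to $G_B$ and write $a_j=s_j+c_2$. Then $h(s_j)\geq\sqrt{a_j}\,(1-B/a_1)$ for $j=1,2$. We use $w=a_1^{-1/2}w_{s_1}+a_2^{-1/2}w_{s_2}$ in \eqref{eq2.3} and estimate the cross term by $\kappa*w_{s_1}\leq a_1$. This gives
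\begin{equation*}
4\left(1-\frac B{a_1}\right)^2\leq2+2\sqrt{\frac{a_1}{a_2}},\qquad\text{hence}\qquad\sqrt{\frac{a_1}{a_2}}\geq1-\frac{4B}{a_1}.
\end{equation*}
Since $4B/a_1\leq\frac12$ and $(1-y)^{-2}\leq1+6y$ on $[0,\frac12]$, we obtain $a_2\leq a_1+24B$.
\end{proof}

\begin{proposition}\label{prop2.1}
Every admissible $g$ satisfies
\begin{equation}\label{eq2.6}
\int_\R\Phi(g^2)dt\leq c(\kappa).
\end{equation}
\end{proposition}

\begin{proof}
We have $g^*\leq\sqrt{c_2}$ on $[1,\infty)$, so
\begin{equation}\label{eq2.7}
\int_\R\Phi(g^2)dt\leq c(\kappa)\|g\|_{L^4}^4+\int_0^\infty\Phi(h(s)^2)e^{-s}ds.
\end{equation}
The last integrand is at most $e^{c_2-D(s)}$. By Lemma \ref{lem2.1} the set $\{D\leq B\}$ has measure at most $32B$. Therefore, for every $B\geq0$,
\begin{equation}\label{eq2.8}
\int_{\{D\geq B\}}\Phi(h^2)e^{-s}ds\leq32e^{c_2}\int_B^\infty be^{-b}db=32e^{c_2}(B+1)e^{-B}.
\end{equation}
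Now take $B=0$ and use \eqref{eq2.4}.
\end{proof}

To find the exact level of concentration we need the logarithmic Hardy-Littlewood-Sobolev inequality on the line \cite{B,CL}. For a bounded probability density $w$ with compact support it reads
\begin{equation}\label{eq2.9}
\iint\log\frac1{|t-\tau|}\,w(t)w(\tau)\,dt\,d\tau\leq\int_\R w\log w\,dt+\log2\pi.
\end{equation}

\begin{lemma}\label{lem2.2}
Assume $\eta,\delta>0$ and $\kappa(t)\leq\log\frac\ell{|t|}+\eta$ for $0<|t|\leq\delta$. If $g$ is admissible and $I$ is an interval of length $\delta$, then for every $\mu>0$,
\begin{equation}\label{eq2.10}
\int_Ie^{2\mu g-\mu^2}dt\leq2\pi\ell e^\eta.
\end{equation}
\end{lemma}

\begin{proof}
By monotone convergence we may assume $g$ is bounded. Let $Z=\int_Ie^{2\mu g}dt$ and $w=Z^{-1}e^{2\mu g}\chi_I$. By \eqref{eq2.3} and \eqref{eq2.9},
\begin{align*}
\log Z&=2\mu\int gw\,dt-\int w\log w\,dt\\
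&\leq\mu^2+\left(\int gw\,dt\right)^2-\int w\log w\,dt\leq\mu^2+\log\ell+\eta+\log2\pi.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm2.1}
If the functions $g_i$ are admissible and $g_i\to0$ in $L^4(\R)$, then
\begin{equation}\label{eq2.11}
\limsup_{i\to\infty}\int_\R\Phi(g_i^2)dt\leq2\pi\ell.
\end{equation}
\end{theorem}

\begin{proof}
Let $h_i$ and $G_{B,i}$ be associated with $g_i$. Since $h_i(s)^4\leq e^s\|g_i\|_{L^4}^4$, we have $h_i\to0$ uniformly on bounded intervals. Fix $B>0$. By \eqref{eq2.7} and \eqref{eq2.8},
\begin{equation*}
\int_\R\Phi(g_i^2)dt\leq o(1)+32e^{c_2}(B+1)e^{-B}+\int_{G_{B,i}}e^{h_i^2-s}ds.
\end{equation*}
As $B$ is arbitrary, it is enough to show that the upper limit of the last integral is at most $2\pi\ell$.

We may assume $G_{B,i}\neq\emptyset$. Let $L_i=c_2+\inf G_{B,i}$. On $G_{B,i}$ we have
\begin{equation*}
7B\leq L_i-B\leq h_i^2\leq L_i+24B
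\end{equation*}
by Lemma \ref{lem2.1}. In particular $L_i\to\infty$. The integral in question is at most
\begin{equation*}
Z_i=\int_{E_i}e^{g_i^2}dt,\qquad E_i=\{t:\ L_i-B\leq g_i(t)^2\leq L_i+24B\}.
\end{equation*}
We only need to consider those $i$ with $Z_i\geq2\pi\ell$. The probability density $w_i=Z_i^{-1}e^{g_i^2}\chi_{E_i}$ is then bounded by $e^{L_i+B'}$, with $B'>0$ independent of $i$.

Given $\eta>0$, choose $\delta\in(0,1)$ as in Lemma \ref{lem2.2}. We claim $w_i$ concentrates on one interval of length $\delta$. Indeed
\begin{equation*}
\log^+\frac1{|\tau|}\leq L_i+B'+\log^+\frac{e^{-L_i-B'}}{|\tau|},
\end{equation*}
and the convolution of the last term with $w_i$ is at most $2$. So \eqref{eq2.2} gives
\begin{equation*}
\kappa*w_i(t)\leq(L_i+B')\int_{t-\delta/2}^{t+\delta/2}w_i\,d\tau+c(\kappa,\delta).
\end{equation*}
On the other hand $\int(\kappa*w_i)w_i\,dt\geq L_i-B$ by \eqref{eq2.3}. Hence there are intervals $I_i$ of length $\delta$ with $\int_{I_i}w_i\,dt\to1$.

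Let $\mu_i=\sqrt{L_i}$. On $E_i$ we have $|g_i-\mu_i|\leq24B/\mu_i\to0$, and $g_i^2=2\mu_ig_i-\mu_i^2+(g_i-\mu_i)^2$. By Lemma \ref{lem2.2},
\begin{equation*}
Z_i\int_{I_i}w_i\,dt=\int_{E_i\cap I_i}e^{g_i^2}dt\leq(1+o(1))\,2\pi\ell e^\eta.
\end{equation*}
We let $i\to\infty$ and then $\eta\to0$.
\end{proof}

\section{Moser-Trudinger inequalities for the Schr\"odinger and Klein-Gordon flows}\label{sec3}

Let $\mathcal H$ be the Hilbert space of solutions of \eqref{eqS}, or of \eqref{eqKG}, with finite norm, and let $\beta,\ell$ be as in \eqref{eq1.4}. Translations in $t$ and $x$ act isometrically on $\mathcal H$. We put
\begin{equation}\label{eq3.1}
J(u)=\int_\R\Phi(\beta M_u^2)dt,\qquad S=\sup_{\|u\|\leq1}J(u).
\end{equation}
We say a sequence $u_i$ with $\|u_i\|\leq1$ \emph{escapes} if $u_i(\cdot+t_i,\cdot+x_i)\rightharpoonup0$ weakly in $\mathcal H$ for every choice of $(t_i,x_i)$.

\begin{theorem}\label{thm3.1}
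For each of the equations \eqref{eqS} and \eqref{eqKG} the following hold.
\begin{enumerate}
\item $S<\infty$. If $\beta$ is replaced by any larger number, the supremum is infinite.
\item Every escaping sequence satisfies $\limsup J(u_i)\leq2\pi\ell$, and equality holds for some escaping sequence.
\item $S>2\pi\ell$. Every maximizing sequence has a subsequence which converges in $\mathcal H$ after translations. In particular $S$ is attained.
\end{enumerate}
\end{theorem}

The proof needs several lemmas. Let $U(t)u=u(t,\cdot)$. The operator $U(t)U(\tau)^*$ is convolution with $K(t-\tau,\cdot)$, where $K(t,\cdot)$ is the kernel of
\begin{equation*}
e^{it\Delta}(1-\Delta)^{-1}\quad\text{for \eqref{eqS}},\qquad\cos\left(t\sqrt{1-\Delta}\right)(1-\Delta)^{-1}\quad\text{for \eqref{eqKG}}.
\end{equation*}
Let $k(t)=\|K(t,\cdot)\|_{L^\infty}$. The next lemma is the classical linearization of a maximal function, due to Kolmogorov, Seliverstov and Plessner. Its proof does not depend on the equation or on the dimension.

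\begin{lemma}\label{lem3.1}
For $u\in\mathcal H$ and every measurable $w\geq0$,
\begin{equation}\label{eq3.2}
\left(\int_\R M_uw\,dt\right)^2\leq\|u\|^2\iint k(t-\tau)w(t)w(\tau)\,dt\,d\tau.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $w\in L^1$. Let $\varphi_0=0,\varphi_1,\varphi_2,\dots$ be Schwartz functions which are dense in the unit ball of $L^1$. Then $M_u(t)=\sup_j\Re\langle u,U(t)^*\varphi_j\rangle$. Fix $N$, and let $j(t)\leq N$ be the first index at which the maximum over $j\leq N$ is attained. Then
\begin{equation*}
\int w(t)\max_{j\leq N}\Re\langle u,U(t)^*\varphi_j\rangle\,dt\leq\|u\|\left\|\int w(t)U(t)^*\varphi_{j(t)}dt\right\|.
\end{equation*}
Expand the square of the last norm and use $|\langle U(\tau)^*\varphi_j,U(t)^*\varphi_{j'}\rangle|\leq k(t-\tau)$. Letting $N\to\infty$ we get \eqref{eq3.2}.
\end{proof}

\begin{lemma}\label{lem3.2}
For $t\neq0$ the function $K(t,\cdot)$ is continuous and tends to $0$ at infinity. The function $\kappa=\beta k$ satisfies \eqref{eq2.1}.
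\end{lemma}

\begin{proof}
We may assume $t>0$. First consider \eqref{eqS}, and put $b=|x|^2/4$, $a=b/t$. From $(1-\Delta)^{-1}=\int_0^\infty e^{-s}e^{s\Delta}ds$ we get
\begin{equation*}
4\pi K(t,x)=\int_0^\infty e^{-s}e^{-\frac b{s+it}}\frac{ds}{s+it}.
\end{equation*}
In particular $\kappa(t)\leq1/t$. Let $z=s+it$. We replace the path of integration by the circular arc from $it$ to $t$ followed by the real half line:
\begin{equation}\label{eq3.3}
4\pi e^{-it}K(t,x)=\int_t^\infty e^{-s-\frac bs}\frac{ds}s-i\int_0^{\pi/2}\exp\left(-te^{i\theta}-ae^{-i\theta}\right)d\theta=:X+iY.
\end{equation}
Both integrals are continuous in $x$ and tend to $0$ as $|x|\to\infty$. Moreover $|Y|\leq\pi/2$ and $X\geq-\pi/2$.

Fix $\delta\in(0,1)$. If $b\geq\delta$, then $X\leq c(\delta)$. Let $b\leq\delta$, and let $\operatorname{Ein}(z)=\int_0^z(1-e^{-y})\frac{dy}y$. We have
\begin{align*}
\int_t^\infty e^{-s-\frac bs}\frac{ds}s&=\int_t^\infty e^{-s}\frac{ds}s-\operatorname{Ein}(a)+\int_t^\infty(1-e^{-s})(1-e^{-\frac bs})\frac{ds}s\\
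&=\log\frac1t-\gamma-\operatorname{Ein}(a)+O(t+\sqrt\delta),
\end{align*}
because $\int_0^\infty\min\{1,s\}\min\{1,\frac bs\}\frac{ds}s=2b+b\log\frac1b$. Integrating $(1-e^{-y})/y$ along the arc from $a$ to $-ia$ gives
\begin{equation*}
\operatorname{Ein}(a)-\Im\int_0^{\pi/2}\exp\left(-ae^{-i\theta}\right)d\theta=\Re\operatorname{Ein}(-ia)=\int_0^a\frac{1-\cos y}ydy\geq0.
\end{equation*}
Hence $X\leq\log\frac1t-\gamma+O(t+\sqrt\delta)$. Since $Y$ is bounded and $X$ is bounded below, it follows that $\limsup_{t\to0}(\kappa(t)+\log t)\leq-\gamma+c\sqrt\delta$. Now let $\delta\to0$.

Next consider \eqref{eqKG}, and put $r=|x|$. We use the classical formulas
\begin{equation*}
2\pi K(0,x)=\int_0^\infty\frac{\cos y}{\sqrt{y^2+r^2}}dy,\qquad-2\pi\partial_tK(t,x)=\frac{\cos\sqrt{t^2-r^2}}{\sqrt{t^2-r^2}}\,\chi_{\{r<t\}}
\end{equation*}
for the Bessel potential and the fundamental solution. They give
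\begin{equation}\label{eq3.4}
2\pi K(t,x)=\int_{y_0}^\infty\frac{\cos y}{\sqrt{y^2+r^2}}dy,\qquad y_0=\sqrt{(t^2-r^2)^+}.
\end{equation}
This is continuous in $x$. Let $R=\max\{t,r\}=\sqrt{y_0^2+r^2}$. The second mean value theorem shows $|2\pi K|\leq2/R$. As $R\to0$,
\begin{align*}
2\pi K(t,x)&=\int_{y_0}^1\frac{dy}{\sqrt{y^2+r^2}}+\int_0^1\frac{\cos y-1}ydy+\int_1^\infty\frac{\cos y}ydy+o(1)\\
&=\log\frac2{y_0+R}-\gamma+o(1).
\end{align*}
Since $y_0+R\geq t$, these two facts give \eqref{eq2.1} with $\ell=2e^{-\gamma}$.
\end{proof}

By Lemmas \ref{lem3.1} and \ref{lem3.2}, the function $\sqrt\beta M_u$ is admissible whenever $\|u\|\leq1$. So $S<\infty$ by Proposition \ref{prop2.1}, and $\|M_u\|_{L^p}\leq c(p)\|u\|$ for $2<p<\infty$.

Fix a radial function $\phi\in C_c^\infty(\R^2)$ with $\phi\geq0$ and $\int\phi\,dx=1$. Let $P_N$ be convolution in $x$ with $N^2\phi(Nx)$. Note that $M_{P_Nu}\leq M_u$ and $M_{P_Nu}\leq c(N)\|u\|$.

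\begin{lemma}\label{lem3.3}
\begin{enumerate}
\item For $2<p<\infty$ we have $\|M_{u-P_Nu}\|_{L^p}\leq\varepsilon_p(N)\|u\|$, where $\varepsilon_p(N)\to0$ as $N\to\infty$.
\item If $u_i$ escapes, then $M_{u_i}\to0$ in $L^4(\R)$.
\item For every $u\in\mathcal H$ and $a>0$, $\int_\R\Phi(aM_u^2)dt<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem3.1} with $(1-P_N)U(t)$ in place of $U(t)$. Then $k$ is replaced by $k_N(t)=\|(1-P_N)^2K(t,\cdot)\|_{L^\infty}$. We have $k_N\leq4k$, and $k_N(t)\to0$ for $t\neq0$ since $K(t,\cdot)$ is uniformly continuous. Hence $k_N\to0$ in $L^{p/2}$, and (1) follows as in \eqref{eq2.4}.

The map $u\mapsto P_Nu(0,0)$ is a bounded functional on $\mathcal H$. So if $u_i$ escapes, then $\sup|P_Nu_i|\to0$ for each $N$. Since $M_{P_Nu_i}$ is bounded in $L^3$, it tends to $0$ in $L^4$. Together with (1) this proves (2).

For (3) choose $N$ with $4a\|u-P_Nu\|^2\leq\beta$. By convexity,
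\begin{equation*}
2\Phi(aM_u^2)\leq\Phi(4aM_{P_Nu}^2)+\Phi(4aM_{u-P_Nu}^2).
\end{equation*}
The first term is at most a constant times $M_u^4$, because $M_{P_Nu}$ is bounded. The integral of the second is at most $S$.
\end{proof}

The first half of the next proposition is an analogue of the principle of Lions \cite[Theorem 1.6]{Ln}. We derive it from Lemma \ref{lem3.3}(3) by splitting off the weak limit, as is done for $W^{1,n}$ in \cite[Lemma 2.1 and Proposition 2.1]{H}. The second half plays the role of the Brezis-Lieb lemma \cite{BL}.

\begin{proposition}\label{prop3.1}
Assume $\|u_i\|\leq1$ and $u_i\rightharpoonup u\neq0$ weakly in $\mathcal H$. Let $v_i=u_i-u$. If $r>1$ and $r(1-\|u\|^2)<1$, then
\begin{equation}\label{eq3.5}
\limsup_{i\to\infty}\int_\R\Phi(r\beta M_{u_i}^2)dt<\infty.
\end{equation}
Moreover
\begin{equation}\label{eq3.6}
J(u_i)\leq J(u)+J(v_i)+o(1).
\end{equation}
\end{proposition}

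\begin{proof}
We have $\limsup\|v_i\|^2\leq1-\|u\|^2$. Choose $\theta\in(0,1)$ with $r(1-\|u\|^2)<\theta^2$. Since $M_{u_i}\leq M_{v_i}+M_u$ and $y\mapsto\Phi(r\beta y^2)$ is convex,
\begin{equation*}
\Phi(r\beta M_{u_i}^2)\leq\theta\,\Phi\left(\frac{r\beta M_{v_i}^2}{\theta^2}\right)+(1-\theta)\,\Phi\left(\frac{r\beta M_u^2}{(1-\theta)^2}\right).
\end{equation*}
For large $i$ the first term has integral at most $S$. The second is integrable by Lemma \ref{lem3.3}(3). This proves \eqref{eq3.5}.

Let $d_i(t)=\|\min\{|u(t)|,|v_i(t)|\}\|_{L^\infty}$. Then
\begin{equation*}
d_i\leq M_{u-P_Nu}+M_{v_i-P_Nv_i}+\|\min\{|P_Nu(t)|,|P_Nv_i(t)|\}\|_{L^\infty}.
\end{equation*}
For fixed $t$ and $N$, the function $P_Nu(t)$ tends to $0$ at infinity, and $P_Nv_i(t)\to0$ locally uniformly. So the last term tends to $0$ for every $t$, and it is dominated by $M_u$. By Lemma \ref{lem3.3}(1) we get $d_i\to0$ in $L^p$ for every $2<p<\infty$.

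Since $M_{u_i}\leq\max\{M_u,M_{v_i}\}+d_i$, convexity gives
\begin{equation*}
\Phi(\beta M_{u_i}^2)\leq\Phi(\beta M_u^2)+\Phi(\beta M_{v_i}^2)+2\beta d_iM_{u_i}\left(e^{\beta M_{u_i}^2}-1\right).
\end{equation*}
Fix $r$ as in the statement and $1<q<\min\{r,2\}$. We have
\begin{equation*}
y^q(e^{\beta y^2}-1)^q\leq c\,y^{3q}+c\,\Phi(r\beta y^2)\qquad\text{for }y\geq0.
\end{equation*}
So $M_{u_i}(e^{\beta M_{u_i}^2}-1)$ is bounded in $L^q$ by \eqref{eq3.5}. As $q'>2$, H\"older's inequality gives \eqref{eq3.6}.
\end{proof}

It remains to construct test functions. As usual in problems of Carleson-Chang type, the gain over the concentration level comes from the tail of the concentrating function.

\begin{lemma}\label{lem3.4}
There are $u_\varepsilon\in\mathcal H$ with $\|u_\varepsilon\|=1$, escaping as $\varepsilon\to0^+$, such that for small $\varepsilon$,
\begin{equation}\label{eq3.7}
J(u_\varepsilon)>2\pi\ell,\qquad\beta M_{u_\varepsilon}(t)^2\geq\log\frac1\varepsilon-c\quad\text{for }|t|\leq\varepsilon.
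\end{equation}
\end{lemma}

\begin{proof}
Write $\langle\xi\rangle=\sqrt{1+|\xi|^2}$. For \eqref{eqS} let $\tau(\xi)=|\xi|^2$, $e=0$ and
\begin{equation*}
v_\varepsilon(t,x)=\frac1{4\pi^2}\int_{\R^2}e^{i(x\cdot\xi-t|\xi|^2)}\frac{e^{-\varepsilon\tau(\xi)}}{\langle\xi\rangle^2}d\xi.
\end{equation*}
For \eqref{eqKG} let $\tau(\xi)=\langle\xi\rangle-\xi_1$, $e=(1,0)$ and
\begin{equation}\label{eq3.8}
v_\varepsilon(t,x)=\frac1{4\pi^2}\int_{\R^2}\cos(x\cdot\xi-t\langle\xi\rangle)\frac{e^{-\varepsilon\tau(\xi)}}{\langle\xi\rangle^2}d\xi.
\end{equation}
In both cases $\tau$ maps the measure $\frac\beta{4\pi^2}\langle\xi\rangle^{-2}d\xi$ to a measure $m(\tau)d\tau$ on $(0,\infty)$. For \eqref{eqS} we have $m=(1+\tau)^{-1}$. For \eqref{eqKG} we have, at fixed $\xi_2$,
\begin{equation*}
\frac{|d\xi_1|}{\langle\xi\rangle^2}=\frac{2|d\tau|}{\tau^2+1+\xi_2^2},
\end{equation*}
and integration in $\xi_2$ gives $m=(1+\tau^2)^{-1/2}$. So the integrals defining $v_\varepsilon$ converge absolutely. With $F(z)=\int_0^\infty e^{-z\tau}m(\tau)d\tau$,
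\begin{equation*}
\beta\Re v_\varepsilon(t,te)=\Re F(\varepsilon+it),\qquad\beta\|v_\varepsilon\|^2=F(2\varepsilon)=:\Lambda.
\end{equation*}
Moreover
\begin{equation}\label{eq3.9}
F(z)=\log\frac\ell z+O(|z|^{1/2})\qquad\text{for }\Re z>0,\ |z|\leq1.
\end{equation}
For \eqref{eqS} this is the expansion of the exponential integral. For \eqref{eqKG} it follows because $(1+\tau^2)^{-1/2}-(1+\tau)^{-1}$ is $O(\tau^{-2})$ at infinity and has integral $\log2$.

Let $u_\varepsilon=v_\varepsilon/\|v_\varepsilon\|$. We have $\sup|P_Nv_\varepsilon|\leq c(N)$ and $\|v_\varepsilon\|\to\infty$. So every weak limit $u$ of translates of $u_\varepsilon$ satisfies $P_Nu=0$ for all $N$, and $u_\varepsilon$ escapes.

The function $g=\sqrt\beta M_{u_\varepsilon}$ satisfies $g(t)\geq\Lambda^{-1/2}\Re F(\varepsilon+it)$. For $|t|\leq\sqrt\varepsilon$ we get from \eqref{eq3.9}
\begin{equation*}
g^2\geq2\sqrt\Lambda\,g-\Lambda\geq2\Re F(\varepsilon+it)-F(2\varepsilon)=\log\frac{2\ell\varepsilon}{\varepsilon^2+t^2}+O(\varepsilon^{1/4}).
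\end{equation*}
This proves the second part of \eqref{eq3.7}. Since $g$ is bounded in $L^4$, it also gives
\begin{equation*}
\int_{|t|\leq\sqrt\varepsilon}\Phi(g^2)dt\geq2\pi\ell-c\,\varepsilon^{1/4}.
\end{equation*}
By \eqref{eq3.9} there is a fixed $t_0>0$ such that $\Re F(\varepsilon+it)\geq1$ on $[t_0,2t_0]$ for small $\varepsilon$. On this interval $\Phi(g^2)\geq g^4/2\geq1/(2\Lambda^2)$. Hence
\begin{equation*}
J(u_\varepsilon)\geq2\pi\ell-c\,\varepsilon^{1/4}+\frac{t_0}{2\Lambda^2}.
\end{equation*}
The right side exceeds $2\pi\ell$ for small $\varepsilon$, because $\Lambda=\log\frac1\varepsilon+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3.1}]
We have seen that $S<\infty$. If $a>\beta$, then \eqref{eq3.7} gives $\int\Phi(aM_{u_\varepsilon}^2)dt\geq c\,\varepsilon^{1-a/\beta}\to\infty$. This proves (1). Part (2) follows from Lemma \ref{lem3.3}(2), Theorem \ref{thm2.1} and Lemma \ref{lem3.4}.

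Lemma \ref{lem3.4} also gives $S>2\pi\ell$. So a maximizing sequence $u_i$ does not escape. After translations and passing to a subsequence, $u_i\rightharpoonup u\neq0$. Let $a=\|u\|^2\in(0,1]$ and $v_i=u_i-u$, so that $\limsup\|v_i\|^2\leq1-a$. For $\|v\|\leq1$ we have $J(v)\leq\|v\|^4S$. Hence \eqref{eq3.6} gives
\begin{equation*}
S\leq J(u)+(1-a)^2S\leq\left(a^2+(1-a)^2\right)S.
\end{equation*}
This forces $a=1$. It follows that $u_i\to u$ in $\mathcal H$ and $J(u)=S$.
\end{proof}

\section{Best constants in Strichartz inequalities for the wave equation}\label{sec4}

In this section $n\geq2$ and $2<p<\infty$, with $p>4$ if $n=2$. We put $\lambda=2/p$ and $\sigma=(n-\lambda)/2$. Now $\mathcal H$ is the space of real solutions of $u_{tt}=\Delta u$ on $\R\times\R^n$ with
\begin{equation*}
\|u\|^2=\|(-\Delta)^{\frac\sigma2}u(0)\|_{L^2}^2+\|(-\Delta)^{\frac{\sigma-1}2}u_t(0)\|_{L^2}^2<\infty.
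\end{equation*}
The kernel $K(t,\cdot)$ of $U(t)U(0)^*$ has Fourier transform $\cos(t|\xi|)|\xi|^{\lambda-n}$. We insert a factor $e^{-\varepsilon|\xi|}$, pass to polar coordinates, and use
\begin{equation*}
\int_0^\infty e^{-\varepsilon r}\cos(ry)r^{\lambda-1}dr=\Gamma(\lambda)\Re(\varepsilon+iy)^{-\lambda}.
\end{equation*}
Letting $\varepsilon\to0$ we find, for $t\neq0$,
\begin{equation}\label{eq4.1}
K(t,x)=A\int_{\mathbb S^{n-1}}|t+x\cdot\omega|^{-\lambda}d\omega=A|t|^{-\lambda}\Psi\left(\frac{|x|}{|t|}\right).
\end{equation}
Here
\begin{equation}\label{eq4.2}
A=\frac{\Gamma(\lambda)\cos\frac{\pi\lambda}2}{(2\pi)^n}=\frac{2^{\lambda-1}\sqrt\pi\,\Gamma(\frac\lambda2)}{(2\pi)^n\,\Gamma(\frac{1-\lambda}2)},\qquad\Psi(\rho)=\int_{\mathbb S^{n-1}}|1+\rho\omega_1|^{-\lambda}d\omega.
\end{equation}
The passage to the limit is justified by dominated convergence, since $\Psi$ is bounded by the next lemma.

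\begin{lemma}\label{lem4.1}
The function $\Psi$ is continuous on $[0,\infty)$, tends to $0$ at infinity, and attains its maximum at exactly one point $\rho_{n,p}$. We have $\rho_{2,p}=1$, and $\rho_{n,p}>1$ for $n\geq3$.
\end{lemma}

\begin{proof}
Averaging over $\pm\omega$ shows that $\Psi$ is strictly increasing on $[0,1]$. It is continuous there by monotone convergence.

Let $n=2$ and $\rho=1/\cos\alpha\geq1$. Then
\begin{equation*}
\Psi(\rho)=(2\rho)^{-\lambda}\int_0^{2\pi}\left|\cos\frac{\theta+\alpha}2\right|^{-\lambda}\left|\cos\frac{\theta-\alpha}2\right|^{-\lambda}d\theta.
\end{equation*}
Since $\lambda<\frac12$, both factors are in $L^2$. So $\Psi$ is finite and continuous on $[1,\infty)$, and the Cauchy-Schwarz inequality gives $\Psi(\rho)\leq\rho^{-\lambda}\Psi(1)$.

For $n=3$ and $\rho\geq1$ we have
\begin{equation}\label{eq4.3}
\Psi(\rho)=\Psi_3(\rho)=\frac{2\pi}{(1-\lambda)\rho}\left((\rho+1)^{1-\lambda}+(\rho-1)^{1-\lambda}\right).
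\end{equation}
Hence $\Psi_3$ is continuous, tends to $0$, and is strictly increasing on $[0,\rho_0]$ for some $\rho_0>1$. For $n\geq4$ let $\psi(y)=(1-y^2)^{\frac{n-3}2}$. Writing $\psi(y)=\int_{|y|}^1|\psi'(a)|da$ we get
\begin{equation*}
\Psi(\rho)=\frac{|\mathbb S^{n-2}|}{2\pi}\int_0^1\Psi_3(a\rho)\,a|\psi'(a)|\,da.
\end{equation*}
So $\Psi$ has the same three properties, and for $n\geq3$ all its maximum points lie in $(1,\infty)$.

The function $\int_{\mathbb S^{n-1}}|t+x\cdot\omega|^{-\lambda}d\omega$ solves the wave equation in the sense of distributions. Therefore on $(1,\infty)$ the function $\Psi$ is a solution, necessarily smooth, of
\begin{equation*}
(\rho^2-1)\Psi''+\left(2(\lambda+1)\rho-\frac{n-1}\rho\right)\Psi'+\lambda(\lambda+1)\Psi=0.
\end{equation*}
Since $\Psi>0$, every critical point in $(1,\infty)$ is a strict local maximum. So there is only one.
\end{proof}

We will use Lieb's theorem \cite{Lb} on the line. For $w\geq0$ and $0<\lambda=2/p<1$,
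\begin{equation}\label{eq4.4}
\iint\frac{w(t)w(\tau)}{|t-\tau|^\lambda}dt\,d\tau\leq\pi^{\lambda-\frac12}\frac{\Gamma(\frac{1-\lambda}2)}{\Gamma(1-\frac\lambda2)}\|w\|_{L^{p'}}^2.
\end{equation}
Equality holds exactly for the multiples of
\begin{equation}\label{eq4.5}
w_{a,t_0}(t)=\left(a^2+(t-t_0)^2\right)^{\frac1p-1},\qquad a>0,\ t_0\in\R.
\end{equation}

\begin{theorem}\label{thm4.1}
Let $C_{n,p}$ be given by \eqref{eq1.7}. Then every $u\in\mathcal H$ satisfies
\begin{equation}\label{eq4.6}
\|u\|_{L^p_tL^\infty_x}\leq C_{n,p}\|u\|.
\end{equation}
Equality holds if and only if
\begin{equation}\label{eq4.7}
u(t,x)=b\int_\R K(t-\tau,\,x-x_0-\tau v)\,w_{a,t_0}(\tau)\,d\tau
\end{equation}
for some $b,t_0\in\R$, $a>0$ and $x_0,v\in\R^n$ with $|v|=\rho_{n,p}$.
\end{theorem}

\begin{proof}
By \eqref{eq4.1} we have $k(t)=A\Psi(\rho_{n,p})|t|^{-\lambda}$. Lemma \ref{lem3.1}, \eqref{eq4.2} and \eqref{eq4.4} give
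\begin{equation}\label{eq4.8}
\left(\int M_uw\,dt\right)^2\leq\|u\|^2\iint k(t-\tau)w(t)w(\tau)\,dt\,d\tau\leq C_{n,p}^2\|u\|^2\|w\|_{L^{p'}}^2
\end{equation}
for all $w\geq0$. This proves \eqref{eq4.6}. Since Schwartz data are dense, it also follows that for almost every $t$ the function $u(t,\cdot)$ is continuous and tends to $0$ at infinity.

Let $y:\R\to\R^n$ be measurable and let $w\in L^1\cap L^{p'}\cap L^\infty$ be real. We claim that
\begin{equation*}
u_*(t,x)=\int K(t-\tau,\,x-y(\tau))\,w(\tau)\,d\tau
\end{equation*}
belongs to $\mathcal H$, and that for every $u\in\mathcal H$,
\begin{align}
\langle u,u_*\rangle&=\int u(t,y(t))\,w(t)\,dt,\label{eq4.9}\\
\|u_*\|^2&=\iint K(t-\tau,\,y(t)-y(\tau))\,w(t)w(\tau)\,dt\,d\tau.\label{eq4.10}
\end{align}
Indeed, let $\phi_N$ be a standard mollifier on $\R^n$, and let
\begin{equation*}
u_N=\int w(\tau)\,U(\tau)^*\phi_N(\cdot-y(\tau))\,d\tau\in\mathcal H.
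\end{equation*}
The function $K(t,\cdot)$ is continuous and bounded by $k(t)$. So by dominated convergence $\langle u_N,u_{N'}\rangle$ tends to the right side of \eqref{eq4.10} as $N,N'\to\infty$. Hence $u_N$ converges in $\mathcal H$. Its limit is $u_*$, and \eqref{eq4.9} follows by dominated convergence too.

Take $y(t)=x_0+tv$ with $|v|=\rho_{n,p}$, and $w=w_{a,t_0}$. Then $K(t-\tau,y(t)-y(\tau))=k(t-\tau)$, so $\|u_*\|=C_{n,p}\|w\|_{L^{p'}}$. By \eqref{eq4.9},
\begin{equation*}
\|u_*\|^2\leq\|M_{u_*}\|_{L^p}\|w\|_{L^{p'}}.
\end{equation*}
Thus $u_*$ gives equality in \eqref{eq4.6}.

Conversely, assume $u\neq0$ gives equality, and let $w=M_u^{p-1}$. Both inequalities in \eqref{eq4.8} are then equalities, so $w$ is a positive multiple of some $w_{a,t_0}$. Choose measurable functions $y(t)\in\R^n$ and $s(t)\in\{\pm1\}$ with $s(t)u(t,y(t))=M_u(t)$ almost everywhere. Form $u_*$ from $y$ and $sw$. Then
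\begin{equation*}
\int M_uw\,dt=\langle u,u_*\rangle\leq\|u\|\,\|u_*\|\leq\|u\|\left(\iint k(t-\tau)w(t)w(\tau)\,dt\,d\tau\right)^{\frac12},
\end{equation*}
and equality holds throughout. So $u$ is a multiple of $u_*$, and
\begin{equation*}
s(t)s(\tau)K(t-\tau,\,y(t)-y(\tau))=k(t-\tau)
\end{equation*}
for almost every $(t,\tau)$. Since $K>0$, the function $s$ is constant almost everywhere. By Lemma \ref{lem4.1}, $|y(t)-y(\tau)|=\rho_{n,p}|t-\tau|$ for almost every $(t,\tau)$. By Fubini's theorem we can fix $t_1\neq t_2$ such that this holds for $(t_1,t_2)$ and for $(t,t_1)$, $(t,t_2)$ with almost every $t$. The points $y(t),y(t_1),y(t_2)$ then give equality in the triangle inequality. Hence $y(t)=x_0+tv$ almost everywhere, with $|v|=\rho_{n,p}$.
\end{proof}

For $n=2$ the maximum of $\Psi$ is a Beta integral, and we get

\begin{corollary}\label{cor4.1}
For $4<p<\infty$,
\begin{equation}\label{eq4.11}
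C_{2,p}^2=\frac{\pi^{\frac2p-\frac32}\,\Gamma(\frac1p)\,\Gamma(\frac12-\frac2p)}{4\,\Gamma(1-\frac1p)\,\Gamma(1-\frac2p)}.
\end{equation}
\end{corollary}

For $n=3$ it follows from \eqref{eq4.3} that $\rho_{3,p}$ is the solution in $(1,\frac p2)$ of
\begin{equation*}
\left(\frac{\rho+1}{\rho-1}\right)^{\frac2p}=\frac{p+2\rho}{p-2\rho}.
\end{equation*}
For example $\rho_{3,4}=2/\sqrt3$.

\section{Further discussions}\label{sec5}

We return to the equations \eqref{eqS} and \eqref{eqKG} on $\R\times\R^2$. Combined with \eqref{eq1.1}, Theorem \ref{thm3.1} gives the critical inequality in all mixed norms.

\begin{corollary}\label{cor5.1}
Let $1\leq p,q\leq\infty$, not both infinite, and let $\alpha>0$. Then
\begin{equation}\label{eq5.1}
\sup_{\|u\|\leq1}\left\|e^{\alpha|u|^2}\chi_{\{|u|\geq1\}}\right\|_{L^p_tL^q_x}<\infty
\end{equation}
if and only if $\alpha\leq\frac\beta p+\frac{4\pi}q$.
\end{corollary}

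\begin{proof}
Let $\alpha=\frac\beta p+\frac{4\pi}q$ and $\|u\|\leq1$. We can apply \eqref{eq1.1} to $u(t,\cdot)$ for every $t$. This gives
\begin{equation*}
\left\|e^{\alpha|u(t)|^2}\chi_{\{|u(t)|\geq1\}}\right\|_{L^q}\leq c\,e^{\frac\beta pM_u(t)^2}\chi_{\{M_u(t)\geq1\}}.
\end{equation*}
The right side is bounded in $L^p(\R)$ by Theorem \ref{thm3.1}.

For the converse we use the functions $v_\varepsilon$ from the proof of Lemma \ref{lem3.4}, except that in \eqref{eq3.8} we now take $\tau(\xi)=\langle\xi\rangle$. Let $\delta=\sqrt\varepsilon$ for \eqref{eqS} and $\delta=\varepsilon$ for \eqref{eqKG}, so that $\delta^2=\varepsilon^{4\pi/\beta}$. Both $\beta v_\varepsilon(0,0)$ and $\beta\|v_\varepsilon\|^2$ are equal to $\log\frac1\varepsilon+O(1)$. Also $|\partial_tv_\varepsilon|\leq c/\varepsilon$ and $|\nabla v_\varepsilon|\leq c/\delta$. Hence $u=v_\varepsilon/\|v_\varepsilon\|$ satisfies $\beta|u|^2\geq\log\frac1\varepsilon-c$ for $|t|\leq\varepsilon$, $|x|\leq\delta$. The norm in \eqref{eq5.1} is therefore at least
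\begin{equation*}
c\,\varepsilon^{\frac1p+\frac{4\pi}{\beta q}-\frac\alpha\beta}.
\end{equation*}
This is unbounded as $\varepsilon\to0$ when $\alpha>\frac\beta p+\frac{4\pi}q$.
\end{proof}

In particular, the sharp exponent for integration over space-time is $8\pi$ for the Schr\"odinger equation and $6\pi$ for the Klein-Gordon equation, and in both cases it is admissible.

The argument of Section \ref{sec4} is exact because a single straight line maximizes $K(t-\tau,y(t)-y(\tau))$ for all pairs of times at once. For the Schr\"odinger equation the kernel is complex and the scaling is parabolic. We could only use this idea in the logarithmic limit, and the best constant in the analogue of \eqref{eq4.6} is not determined here.

\end{document}
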